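\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\sR}{\mathsf{r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\textbf{Integrability of complex gradient systems\\[2mm]
and Jordan algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Liouville integrable systems $d\bar u_j/dt=\partial W/\partial u_j$
are classified for homogeneous polynomials $W$ of degree $n\geq5$ in any
number of variables. Integrability holds exactly when $W$ is an
orthogonal sum of products of powers of determinants of Euclidean Jordan
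algebras. Every trajectory is then made up of trajectories of the complex
Fairlie system. Examples show that the classification fails for $n=3$ and
for $n=4$.
\end{abstract}

\section{A class of complex nonlinear systems}

After a rescaling, the equations of the Euler top say that the derivative
of each of three variables is the product of the other two. Fairlie
\cite{F} integrated the same equations for any number of variables.
Ivanov \cite{I} showed that their complex version
\begin{equation}\label{fairlie}
\frac{d\bar u_j}{dt}=\prod_{k\neq j}u_k,\qquad j=1,\ldots,n,
\end{equation}
is an integrable Hamiltonian system, solved it by hyperelliptic
quadratures, and asked for its Lie group interpretation for $n\geq4$. The
same equations occur in special Lagrangian geometry \cite{J}.

The system (\ref{fairlie}) is the case $W=u_1\cdots u_n$ of
\begin{equation}\label{main}
\frac{d\bar u_j}{dt}=\frac{\partial W}{\partial u_j},\qquad j=1,\ldots,N,
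\end{equation}
where $W$ is a homogeneous polynomial of degree $n$ on $\C^N$. This is
the gradient flow of $\re W$. It is also the reduction $q=u$, $p=\bar u$
of the Hamiltonian system
\begin{equation}\label{ham}
H=\bar W(p)-W(q),\qquad \dot q=\nabla\bar W(p),\qquad \dot p=\nabla W(q)
\end{equation}
on $\C^{2N}$. A bar over a polynomial conjugates its coefficients.

For cubic $W$, the equations (\ref{main}) describe coupled wave triads,
and large integrable families are known \cite{MCL,WJB,He}. The gradient
flow of the determinant of a square matrix is studied in \cite{HMM}. The
obstructions to integrability have been developed mainly for a different
class, the natural Hamiltonians with a homogeneous potential
\cite{Y,MP,C}. We know of no earlier classification of the integrable
systems (\ref{main}) of higher degree. Here we give one for all $N$ and
all $n\geq5$.

A simple Euclidean Jordan algebra has a determinant $\Delta$, and its
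complexification has the Hermitian product $\tr(u\circ\bar v)$ \cite{FK}.
The possible determinants are a single coordinate, a sum of at least
three squares, the determinant of a symmetric or of a general matrix, the
Pfaffian, and the $E_6$-invariant cubic in 27 variables. We call
\begin{equation}\label{jordan}
W=c\,\Delta_1^{n_1}\cdots\Delta_l^{n_l},\qquad c\neq0,\quad n_k\geq1,
\end{equation}
defined on the orthogonal sum of $l$ such complexified algebras, a
\emph{Jordan monomial}.

\medskip
\noindent\textbf{Theorem.} \emph{For $n\geq5$ the following are
equivalent.}
\begin{itemize}
\item[(a)] \emph{The system (\ref{ham}) has $N$ functionally independent
integrals in involution, meromorphic near the origin of $\C^{2N}$.}
\item[(b)] \emph{It has $N$ independent polynomial integrals in
involution.}
\item[(c)] \emph{After a unitary change of variables, $W$ is a sum of
Jordan monomials in disjoint sets of variables. Some variables may be
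absent from $W$.}
\end{itemize}
\emph{For $n=3$ and $n=4$, \textup{(b)} does not imply \textup{(c)}.}
\medskip

Condition (a) includes integrability of (\ref{main}) by real analytic
integrals, and it obviously follows from (b). That (a) implies (c) is
proved in Sections 2--4. The last assertion is proved in Sections 5
and~6.

Let us first show that (c) implies (b). The summands decouple, and an
absent variable gives the integral $|u_j|^2$, so we may take $W$ as in
(\ref{jordan}). Let $K$ be the identity component of the group of unitary
maps that preserve each algebra and multiply each $\Delta_k$ by a
constant. We use three known facts.

The polynomials form a multiplicity free $K$-module \cite[Ch.~XI]{FK};
equivalently, the generic $K$-orbits are coisotropic \cite{K}. Every
vector has the form $k\sum z_jc_j$, where $k\in K$ and the $c_j$ are a
fixed Jordan frame \cite[Ch.~X]{FK}. Finally, for every coadjoint orbit
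of dimension $2d$ of a compact Lie algebra, the argument shift method
gives $d$ polynomials in involution that are independent on this orbit
\cite{MF,PY}.

Let $\mu$ be the moment map of $K$ and $\kappa$ the codimension of a
generic orbit. Near a generic point the image of $\mu$ has dimension
$2N-\kappa$. By coisotropy the coadjoint orbits in it have dimension
$2N-2\kappa$. Invariant polynomials separate these orbits, so they give
$\kappa$ independent functions, and the argument shift gives $N-\kappa$
more.

Now $\fk=\fk'\oplus i\R$, where $\fk'$ annihilates $W$ and the central
summand has moment map proportional to $|u|^2$. Hence $N-1$ of our
functions can be taken to be polynomials in the moment map of $\fk'$.
They commute with $H$. They are invariant under $u\mapsto e^{i\theta}u$
and $H$ is not, so $H$ completes the set. This proves (b).

These systems are solved by the quadratures of \cite{I}. Indeed, at an
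element of $\bigoplus\C c_j$ the differential of $W$ vanishes on the
orthogonal complement of this subspace. Each subspace
$k(\bigoplus\C c_j)$ is therefore invariant under (\ref{main}), and these
subspaces cover $\C^N$. On such a subspace $W$ is a multiple of a
monomial $\prod z_j^{\nu_j}$. The same holds for $u_1\cdots u_n$ on the
invariant subspace where $\nu_j$ of the variables equal
$z_j/\sqrt{\nu_j}$, and a constant factor is removed by a complex
rescaling of $z$. Thus every trajectory for a Jordan monomial is a linear
image of a trajectory of (\ref{fairlie}). By the Theorem, for $n\geq5$
all integrable systems (\ref{main}) are built from (\ref{fairlie}) in
this way.

\section{Monodromy along a Fermat curve}

Assume (a), with $n\geq5$. By Ziglin's lemma \cite{Z} there are $N$
polynomials in the integrals whose lowest homogeneous parts are
independent. Since $H$ is homogeneous, these parts are rational integrals
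in involution on $\C^{2N}$.

We use the following theorem of Morales-Ruiz, Ramis and Sim\'o
\cite{MRS}. Suppose that a Hamiltonian system has a complete set of
meromorphic integrals in involution near a non-stationary complex
trajectory, not necessarily independent on the trajectory itself. Then
the differential Galois groups of the variational equations of all orders
have abelian identity components. These groups contain the monodromy, so
we obtain:
\begin{itemize}
\item[(A)] \emph{For every non-stationary complex trajectory and every
$k$, the $k$-jets of the maps obtained by continuing the flow along
closed loops on the trajectory form a group with an abelian subgroup of
finite index.}
\end{itemize}
We deduce (c) from (A), a property that passes to invariant subspaces. As
Combot did for planar potentials \cite{C}, we work at an extremum on the
unit sphere.

Let $W\neq0$ and let $e$ be a maximum point of $\re W$ on the unit
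sphere. Rescaling time, we assume $W(e)=1/n$. Then $\nabla W(e)=\bar e$.
By Takagi's factorization there are unitary coordinates $q=(x,\xi)$, with
$e=(1,0)$, in which
\begin{equation}\label{expand}
W=\frac{x^n}{n}+\sum_{m=2}^n x^{n-m}W_m(\xi),\qquad
W_2=\frac12\sum_j\sigma_j\xi_j^2,\qquad 0\leq\sigma_j\leq1.
\end{equation}
The upper bound is the second order condition for a maximum. Let
$V_\sigma$ be the coordinate subspace spanned by the directions with
$\sigma_j=\sigma$, and let $R$ be the set of real vectors in $V_1$. With
$p=(y,\eta)$ we have
\[
H=\frac{y^n-x^n}{n}+\sum_{m\geq2}h_m,\qquad
h_m=y^{n-m}\bar W_m(\eta)-x^{n-m}W_m(\xi).
\]

The plane $\xi=\eta=0$ contains the trajectory $y^n-x^n=1$, on which
$\dot x=y^{n-1}$ and $\dot y=x^{n-1}$. We write $\cC$ for its part
$xy\neq0$, and put
\[
X=x^n,\qquad Y=y^n=X+1,\qquad \omega_k=x^{-k}y^{n-k}\,dt.
\]
We shall repeatedly use the following fact.
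\begin{itemize}
\item[(P)] \emph{Forms $x^{i-1}y^{j-1}dt$ with $n\nmid i$, $n\nmid j$,
$i+j>0$ and distinct pairs $(i,j)$ modulo $n$ have linearly independent
periods on $\cC$.}
\end{itemize}
Indeed, they transform by distinct characters of the group
$\mathbb Z_n^2$ acting on $\cC$, so it suffices to show that none is
exact. A primitive could be taken in the form $x^iy^jF(X)$, with $F$
rational and
\[
nXYF'+(iY+jX)F=1.
\]
The conditions $n\nmid i,j$ exclude poles of $F$. For a polynomial $F$ of
degree $d$ the left side has degree $d+1$, because $nd+i+j>0$. This
proves (P). In particular, (P) applies to $dt,\omega_2,\omega_3$. For
$\omega_3$ we have $i+j=n-4$, so $n\geq5$ is essential.

The normal variational equations are
\begin{equation}\label{ve}
\dot\xi_j=\sigma_jy^{n-2}\eta_j,\qquad \dot\eta_j=\sigma_jx^{n-2}\xi_j.
\end{equation}
Let $0<\sigma=\sigma_j<1$. As in Yoshida's work \cite{Y}, the
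substitution $z=-X$ gives a hypergeometric equation,
\[
z(1-z)\xi''+\Big(1-\frac1n-z\Big)\xi'+\frac{\sigma^2}{n^2}\,\xi=0.
\]
Its parameters are $a=-b=\sigma/n$ and $c=1-1/n$. It is irreducible,
since none of $a,b,c-a,c-b$ is an integer. By (A) its monodromy group has
an abelian subgroup of finite index. Such a group either permutes two
lines or is projectively tetrahedral, octahedral or icosahedral.

The generators at $z=0,1$ have projective order $n$, so neither can
interchange two lines. Hence $n=5$ and the projective group is
icosahedral. The monodromy at infinity is a rotation through
$4\pi\sigma/5$, and this angle must be $2\pi/5$ or $2\pi/3$. Therefore
\begin{equation}\label{table}
\sigma_j\in\{0,1\},\qquad\text{or}\qquad n=5\ \text{ and }\
\sigma_j\in\{\tfrac12,\tfrac56\}.
\end{equation}
We call the last two values \emph{exceptional}. For them the monodromy
group is finite, since the determinants are roots of unity, and the
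solutions of (\ref{ve}) are algebraic.

Next we show that \emph{$e$ lies on a real analytic manifold $\Sigma$ of
maximum points with tangent space $R$}. The map
$\Phi(u)=\overline{\nabla W(u)}-u$ is the gradient of $\re W-|u|^2/2$.
Its derivative at $e$ is symmetric, with kernel $R$. The implicit
function theorem gives $c(v)=e+v+O(v^2)$, for $v\in R$, such that
$\Phi(c(v))\in R$.

Suppose that $\Phi(c(v))\not\equiv0$. Then along some line
$\Phi(c(\epsilon v))=\epsilon^kw+O(\epsilon^{k+1})$, with $k\geq2$ and
$0\neq w\in R$. Consider the solutions of (\ref{ham}) of the form
\[
q=x\,c(\epsilon v)+\epsilon^kq_1+O(\epsilon^{k+1}),\qquad
p=y\,\overline{c(\epsilon v)}+\epsilon^kp_1+O(\epsilon^{k+1}).
\]
The components $\xi w$ and $\eta w$ of $q_1$ and $p_1$ along $w$ satisfy
\[
\dot\xi=y^{n-2}\eta+y^{n-1},\qquad \dot\eta=x^{n-2}\xi+x^{n-1}.
\]
The affine monodromy group of this system is a quotient of a subgroup of
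the group in (A). For $s=\xi/x$ and $\ell=x\eta-y\xi$ the system reads
\[
d\ell=-dt,\qquad ds=\ell\,\omega_2+dx/x.
\]
The commutator of the monodromies along $\gamma^m$ and $\delta^m$
therefore shifts $s$ by
\[
\pm m^2\Big(\oint_\gamma dt\oint_\delta\omega_2
-\oint_\delta dt\oint_\gamma\omega_2\Big).
\]
By (P) there are loops $\gamma,\delta$ for which this is nonzero for all
$m\geq1$, contrary to (A). Thus $\Phi(c(v))=0$. On this manifold of
critical points $nW=|u|^2$, and $\re W-|u|^2/2$ is constant. Hence
$|u|=1$ and $W=1/n$ there, as claimed.

Everything proved at $e$ holds at every point of $\Sigma$. By
(\ref{table}) and continuity, the eigenvalues $\pm(n-1),\pm\sigma_j$ of
the real quadratic form $\re W''$ are constant on $\Sigma$. Its
derivative along $R$ must then vanish on each eigenspace. Let us assign
to a monomial $\xi_i\xi_j\xi_k$ the type $(\sigma_i,\sigma_j,\sigma_k)$.
We obtain:
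\begin{itemize}
\item[(T)] \emph{The terms of $W_3$ of type $(1,\sigma,\sigma)$ have
imaginary coefficients for $0<\sigma\leq1$, and vanish for $\sigma=0$.}
\end{itemize}

For the higher orders we solve $H=1/n$ for the momentum conjugate to $x$,
calling the solution $\Upsilon(x,\xi,\eta)$, and take $x$ as time. We
keep the letter $y$ for the value on $\cC$. Then $\xi,\eta$ obey a
non-autonomous system with Hamiltonian one-form
$\cK=(y-\Upsilon)\,dx=\sum_{m\geq2}\cK_m$, where
\begin{equation}\label{K}
\cK_2=h_2\,dt,\qquad \cK_3=h_3\,dt,\qquad
\cK_4=\Big(h_4-\frac12\partial_y(y^{1-n}h_2^2)\Big)dt.
\end{equation}

Let $\tilde\cC$ be the smallest covering of $\cC$ on which the solutions
of (\ref{ve}) with exceptional $\sigma_j$ are single-valued. We introduce
new canonical variables on it. For $\sigma_j=1$ they are
\[
s_j=\xi_j/x,\qquad \ell_j=x\eta_j-y\xi_j.
\]
For $\sigma_j<1$ they are the values $a_j,b_j$, at a base point, of the
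solution of (\ref{ve}) through $(\xi_j,\eta_j)$. This linear change
replaces $\cK_2$ by $\frac12\omega_2\,\ell\cdot\ell$ and acts on the
other $\cK_m$ by substitution.

The formal series whose lowest part is a multiple of $\ell\cdot\ell$, or
has degree at least three, form a Lie algebra that is nilpotent in each
finite order. The monodromy along a loop $\gamma$ in $\tilde\cC$ is
therefore the time one map of a formal Hamiltonian, given by the Magnus
series \cite{M}:
\begin{equation}\label{magnus}
A_\gamma=\oint_\gamma\cK+
\text{iterated integrals of Poisson brackets of values of }\cK.
\end{equation}
By (A), in each finite order suitable powers of any two of these maps
commute. The jets are unipotent, so their logarithms commute too. Thus
\begin{equation}\label{abelian}
\{\fa,\fa\}=0,\qquad \fa=\operatorname{span}_\C\{A_\gamma\}.
\end{equation}

\section{The cubic and quartic terms}

In this section we prove that \emph{$W_3$ depends only on the variables
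of $V_1$, and the exceptional values do not occur}.

Put $s_j=\xi_j/x$ and $r_j=\eta_j/y$ for all $j$. Let $G(s,r)$ be a
polynomial with coefficients rational in $X$. The derivative of $xyG$
along (\ref{ve}) is $\cD G$, where
\begin{equation}\label{D}
\cD=nXY\partial_X+X+Y+\sum_j\big[Y(\sigma_jr_j-s_j)\partial_{s_j}
+X(\sigma_js_j-r_j)\partial_{r_j}\big].
\end{equation}
Polynomials of the form $\cD G$ will be called \emph{exact}. The
canonical transformation generated by $xyG$, with $G$ cubic, changes
$\cK_3$ into $(h_3-\cD G)\,dt$.

It suffices to compute with one scalar pair $(\sS_\sigma,\sR_\sigma)$ for
each value of $\sigma$. Let $\varphi$ be a polynomial of multidegree
$\mm=(m_\sigma)$ in these pairs, and let $f$ be a polynomial of the same
multidegree on $\bigoplus V_\sigma$. We write $\varphi\otimes f$ for the
combination of polarizations of $f$ in the vectors $s,r$ that equals
$\varphi\cdot f(\sum v_\sigma)$ at the points
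\begin{equation}\label{rankone}
s=\sum\sS_\sigma v_\sigma,\qquad r=\sum\sR_\sigma v_\sigma,\qquad
v_\sigma\in V_\sigma.
\end{equation}
Then $\cD(\varphi\otimes f)=(\cD\varphi)\otimes f$. If
$W_3=\sum f_\mm$ is the decomposition by multidegree, we have
\begin{equation}\label{h3}
h_3=\sum_\mm\big(Y\sR^\mm\otimes\bar f_\mm-X\sS^\mm\otimes f_\mm\big).
\end{equation}

We need two statements about exactness, in which $c_1,c_2$ are constants.
\begin{itemize}
\item[(E3)] \emph{For $|\mm|=3$, the polynomial
$c_1X\sS^\mm+c_2Y\sR^\mm$ is exact only if $c_1=c_2=0$.}
\item[(E4)] \emph{For $n=5$ and exceptional $\sigma$, the polynomial}
\[
(Y\sR_\sigma^2-X\sS_\sigma^2)^2+c_1X\sS_\sigma^4+c_2Y\sR_\sigma^4
\]
\emph{is not exact.}
\end{itemize}
Indeed, suppose that one of these polynomials, of degree $k=3$ or $4$,
equals $\cD G$. Write $xyG$ as a polynomial in $\xi,\eta$. Its
coefficients satisfy a linear differential system that is regular on the
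whole affine Fermat curve, so they have no poles there. Hence the
coefficients of $G$ are polynomials in $X$. The coefficient of a monomial
is divisible by $X$ if the monomial has degree at least two in the
$\sS_\sigma$, and by $Y$ if it has degree at least two in the
$\sR_\sigma$.

Let $d$ be the degree of $G$ in $X$. The coefficient of $X^{d+1}$ in
$\cD G$ is obtained from the leading coefficient of $G$ by an operator
that is diagonal on monomials in $\sS_\sigma\pm\sR_\sigma$. Its
eigenvalues are at least $nd+2-2k$. This is positive for $d\geq k-2$,
whereas $\cD G$ has degree at most $k-2$ in $X$. So $d\leq k-3$. For
$k=3$ the divisibility forces $G=0$, which proves (E3).

For $k=4$, omitting the index $\sigma$, we get
\[
G=X(g_4\sS^4+g_3\sS^3\sR)+Y(g_1\sS\sR^3+g_0\sR^4).
\]
For $n=5$,
\begin{align*}
\cD(X\sS^4)&=X(X+2Y)\sS^4+4\sigma XY\sS^3\sR,\\
\cD(X\sS^3\sR)&=\sigma X^2\sS^4+3XY\sS^3\sR+3\sigma XY\sS^2\sR^2,
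\end{align*}
and the same holds with $(X,\sS)$ and $(Y,\sR)$ interchanged. Comparing
coefficients gives $3g_4+\sigma g_3=1$ and $4\sigma g_4+3g_3=0$, and
likewise for $g_0,g_1$. Thus $g_1=g_3=-4\sigma/(9-4\sigma^2)$. The
coefficient of $\sS^2\sR^2$ requires $3\sigma(g_1+g_3)=-2$, that is,
$\sigma=3/4$. This value is not exceptional, which proves (E4).

We now remove from $\cK_3$ the variables $s_j$ with $\sigma_j=1$. Write
$\sS$ and $\sR=\sS+\rho$ for the scalar pair with $\sigma=1$. Let
$\equiv$ mean equality up to terms that involve this pair only through
$\rho$. For $\sigma,\tau<1$, formula (\ref{D}) gives
\begin{align*}
\cD(\sS\,\sS_\sigma\sR_\tau)&\equiv
 \sigma Y\sR\,\sR_\sigma\sR_\tau+\tau X\sS\,\sS_\sigma\sS_\tau,\\
\cD(\sS^2\sR_\sigma)&\equiv Y\sR^2\sR_\sigma+\sigma X\sS^2\sS_\sigma,\\
\cD(\sR^2\sS_\sigma)&\equiv\sigma Y\sR^2\sR_\sigma+X\sS^2\sS_\sigma,\\
\cD(\sS^3+\tfrac32\sS^2\rho)&=Y\sR^3+X\sS^3-Y\rho^3.
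\end{align*}
For the types $(1,\sigma,\tau)$ with $\sigma\neq\tau$, and
$(1,1,\sigma)$, these relations can be solved for $X\sS^\mm$ and
$Y\sR^\mm$ separately. For the types $(1,\sigma,\sigma)$ with
$0<\sigma\leq1$ they give the sum $X\sS^\mm+Y\sR^\mm$. By (T), only this
sum occurs in (\ref{h3}) for these types, and the type $(1,0,0)$ is
absent. Note that $\cD$ preserves the degrees in $\sS_0$ and in $\sR_0$
separately.

After the corresponding canonical transformation, $\cK_3$ depends only on
$\ell,a,b$. It then commutes with $\cK_2$, and (\ref{magnus}) becomes
\begin{equation}\label{A3}
A_\gamma=\oint_\gamma(\cK_2+\cK_3)+\text{terms of degree}\geq4.
\end{equation}

To find the span of these periods we use symmetry. The function field of
$\tilde\cC$ is a Galois extension of $\C(X)$. Let $\Gamma$ be its Galois
group and $\Gamma_0$ the subgroup fixing $x$ and $y$. The group $\Gamma$
acts on polynomials in $s,r$ through their coefficients. Let
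$\mathsf a_\sigma,\mathsf b_\sigma$ and $\lambda=xy\rho$ be the scalar
counterparts of $a,b$ and $\ell$. Then $\mathsf a_0=x\sS_0$,
$\mathsf b_0=y\sR_0$ and $\lambda$ transform by the characters of $x$,
$y$ and $xy$. For exceptional $\sigma$, the space
$E_\sigma=\langle\mathsf a_\sigma,\mathsf b_\sigma\rangle$ of linear
integrals of (\ref{ve}) is a $\Gamma$-module.

Since $\Gamma/\Gamma_0$ is abelian and the system (\ref{ve}) is
traceless, $\Gamma_0$ acts on $E_\sigma$ as the binary icosahedral group
$\mathbb I\subset SL_2$. If both exceptional values occur, then
$\Gamma_0=\mathbb I\times\mathbb I$. Indeed, the tenth power of a loop
around $X=\infty$ lies in $\Gamma_0$ and has eigenvalues
$e^{\pm4\pi i\sigma}$. It is trivial on $E_{1/2}$ and has order three on
$E_{5/6}$, and the conjugates of an element of order three generate
$\mathbb I$. Recall also that the symmetric powers $S^mE_\sigma$ are
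irreducible under $\mathbb I$ for $m\leq5$.

For $|\mm|\leq3$ consider the $\Gamma$-modules
\[
M_\mm^+=\lambda^{m_1}\mathsf a_0^{m_0}
 \bigotimes_{0<\sigma<1}S^{m_\sigma}E_\sigma,\qquad
M_\mm^-=\lambda^{m_1}\mathsf b_0^{m_0}
 \bigotimes_{0<\sigma<1}S^{m_\sigma}E_\sigma.
\]
They are irreducible already under $\Gamma_0$. Apart from the equality
$M_\mm^+=M_\mm^-$ for $m_0=0$, no two are isomorphic. Indeed, the
restriction to $\Gamma_0$ determines the exceptional $m_\sigma$. Schur's
lemma then determines the character of the prefactor, which is that of
$x^{m_1+m_0}y^{m_1}$ or $x^{m_1}y^{m_1+m_0}$, with exponents less than
$n$.

The form $(\cK_2+\cK_3)/(xy)$ is $\Gamma$-invariant. The periods in
(\ref{A3}) therefore span a $\Gamma$-module. It must have the form
$\bigoplus M\otimes U_M$, where $M$ runs over the distinct modules above
and $U_M$ is a space of polynomials on $\bigoplus V_\sigma$.

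Let $\mm$ be a cubic multidegree not of type $(1,1,1)$, and let
$\vartheta$ be a linear functional vanishing on $U_{M_\mm^+}$. Applying
$\vartheta$ to the $M_\mm^+$-component of $\cK_3$ gives a form with zero
periods. It has an algebraic primitive. Averaging over $\Gamma$ with the
character of $xy$, we can write this primitive as $xyG$ with $G$ rational
in $X$. By (\ref{h3}), the polynomial
\[
\vartheta(\bar f_\mm)\,Y\sR^\mm-\vartheta(f_\mm)\,X\sS^\mm
\]
is then exact, the first term being omitted if $m_0>0$. By (E3),
$\vartheta(f_\mm)=0$. Hence $f_\mm\in U_{M_\mm^+}$, and in the same way
$\bar f_\mm\in U_{M_\mm^-}$.

It follows that $\fa$ contains two series with lowest parts
$f_\mm(\ell,a)$ and $\bar f_\mm(\ell,b)$. By (\ref{abelian}) these parts
commute. For real $\ell$ and $b=\bar a$ their bracket is
$\sum_j|\partial f_\mm/\partial a_j|^2$. Since $f_\mm$ has positive
degree in $a$, it vanishes. Thus $W_3$ depends only on the variables of
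$V_1$.

Suppose finally that an exceptional value $\sigma$ occurs. The canonical
transformation used above now involves only the variables with
$\sigma_j=1$. It gives $\cK_3=\omega_3\bar W_3(\ell)$ and changes $\cK_4$
only by terms in these variables. Up to degree four, $A_\gamma$ differs
from $\oint_\gamma(\cK_2+\cK_3+\cK_4)$ by a quartic that vanishes at
$\ell=0$.

These periods span a $\Gamma_0$-module. Among all polynomials of degree
at most four, the isotypic component of type $S^4E_\sigma$ is the tensor
product of $S^4E_\sigma$ with the quartics on $V_\sigma$. The projection
of a quartic onto it is found by restriction to the points
(\ref{rankone}) with only $v_\sigma\neq0$. Let $S^4E_\sigma\otimes U$ be
this component of the span of the periods.

Along (\ref{ve}) we have
\[
\frac{d}{dt}\big(xy^{1-n}h_2^2\big)=(n-2)h_2^2-\partial_y(y^{1-n}h_2^2).
\]
By (\ref{K}) with $n=5$, the relevant component of $\cK_4$ has the same
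periods as
\[
\Big(Y\sR_\sigma^4\otimes\bar W_4-X\sS_\sigma^4\otimes W_4
-\frac{3\sigma^2}{8}(Y\sR_\sigma^2-X\sS_\sigma^2)^2\otimes(v\cdot v)^2
\Big)dt,
\]
where the quartics are restricted to $v\in V_\sigma$. By (E4), a
functional vanishing on $U$ vanishes on $(v\cdot v)^2$. So
$(v\cdot v)^2\in U$. Then $\fa$ contains two series starting in degree
four, whose quartic parts at $\ell=0$ are $(a\cdot a)^2$ and
$(b\cdot b)^2$, the sums being over $\sigma_j=\sigma$. The part of degree
six of their bracket at $\ell=0$ is
$16(a\cdot a)(b\cdot b)(a\cdot b)\neq0$. This contradicts
(\ref{abelian}), so every $\sigma_j$ is $0$ or $1$.

\section{The splitting and the Jordan algebra}

Put $V=\C e\oplus V_1$. We show first that
\begin{equation}\label{split}
W(q+a)=W(q)+W(a),\qquad q\in V,\quad a\in V_0.
\end{equation}
The space $V_0$ is the kernel of $W''(e)$, and its dimension is constant
on $\Sigma$. By Section 3 and (\ref{expand}), $W'''(e)(v,a,\cdot)=0$ for
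$v\in T_e\Sigma$ and $a\in V_0$. This holds at every point of $\Sigma$,
so the kernel is a constant subspace along $\Sigma$. Each point of
$\Sigma$ is orthogonal to it, and hence $\Sigma\subset V$.

The cone over $\Sigma$ has tangent space $\R e\oplus R$, which is a real
form of $V$. A holomorphic function near $e$ in $V$ that vanishes on this
cone is therefore zero. The first and second derivatives of $W$ along
$V_0$ vanish on the cone, and hence on $V$. Thus
\[
W(q+a)=W(q)+\sum_{m\geq3}W^{(m)}(q,a),
\]
where $W^{(m)}$ has degree $m$ in $a$.

Suppose that (\ref{split}) fails. Let $m<n$ be the least index with
$W^{(m)}\neq0$, and choose $e\in\Sigma$ so that $P=W^{(m)}(e,\cdot)$ is
nonzero. We use the variables $s,\ell,a,b$ of Section 2. The values of
$\cK$ lie in the Lie algebra of series
\[
A=A'(s,\ell)+\text{terms of degree}\geq m\text{ in }(a,b),
\]
where $A'$ has order at least two. Let $[A]$ be the part of
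$A|_{s=\ell=0}$ of degree $m$. The bracket of two such series satisfies
\[
\{A,B\}|_{s=\ell=0}=\{[A],[B]\}+\text{terms of degree}\geq2m-1.
\]
In particular $[\{A,B\}]=0$, because $2m-2>m$. By (\ref{magnus}),
\[
[A_\gamma]=\bar P(b)\oint_\gamma y^{n-m}dt-P(a)\oint_\gamma x^{n-m}dt.
\]
Now (P) and (\ref{abelian}) give $\{P(a),\bar P(b)\}=0$. At $b=\bar a$
this says $|\nabla P|^2=0$, a contradiction. This proves (\ref{split}).

Both summands in (\ref{split}) have property (A). By induction on $N$, it
remains to show that $W$ is a Jordan monomial when all $\sigma_j=1$. Near
$e$ and $\bar e$ put
\[
\phi=\frac1n\log(nW),\qquad \psi=\frac1n\log(n\bar W).
\]
The identities
\begin{equation}\label{legendre}
\phi(q)+\psi(\nabla\phi(q))=0,\qquad \nabla\psi(\nabla\phi(q))=q
\end{equation}
hold on $\Sigma$, hence on its cone, and hence identically. They say that
$W$ has a polynomial multiplicative Legendre transform in the sense of
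\cite{EKP}. Define
\[
\Lambda_k(q,p)=\psi^{(k)}(\nabla\phi(q))(p,\ldots,p).
\]
Differentiating (\ref{legendre}), and putting $v=(\phi'')^{-1}p$, we find
\[
\Lambda_1=p\cdot q,\qquad \Lambda_2=\phi''(v,v),\qquad
\Lambda_3=-\phi'''(v,v,v).
\]

Near $\cC$ we introduce new coordinates by
\[
q=x\hat q,\qquad p=y\nabla\phi(\hat q)+\hat p/x,\qquad
\phi(\hat q)=0,\qquad \hat p\cdot\hat q=0.
\]
They are canonical, since $p\cdot dq=y\,dx+\hat p\cdot d\hat q$. In these
coordinates
\[
nH=y^n\exp\Big[n\psi\Big(\nabla\phi(\hat q)+\frac{\hat p}{xy}\Big)\Big]-x^n.
\]
The reduction of Section 2 now gives
\[
\cK=\tfrac12\,\omega_2\,\Lambda_2(\hat q,\hat p)
+\tfrac16\,\omega_3\,\Lambda_3(\hat q,\hat p)+O(\hat p^4).
\]
The new monodromy group is conjugate to the old one, so (\ref{abelian})
still holds. The brackets in (\ref{magnus}) are $O(\hat p^4)$. By (P),
the space $\fa$ contains series $\Lambda_2+O(\hat p^4)$ and
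$\Lambda_3+O(\hat p^4)$. The part of their bracket of degree four in
$\hat p$ is $\{\Lambda_2,\Lambda_3\}$, which must vanish.

The $\Lambda_k$ are invariant under $(q,p)\mapsto(cq,p/c)$, so they
commute with $\Lambda_1$. We have therefore shown that their bracket in
the variables $(q,p)$ vanishes on $p\cdot q=0$. Under the canonical flow
$p\mapsto p+c\nabla\phi(q)$ the derivative of $\Lambda_k$ is
$-k(k-1)\Lambda_{k-1}$ for $k\geq2$, by Euler's identity. This flow thus
preserves $\{\Lambda_2,\Lambda_3\}$, and it shifts $p\cdot q$ by $c$.
Hence $\{\Lambda_2,\Lambda_3\}=0$ everywhere.

In other words, $\phi'''$ is a Killing tensor of the holomorphic metric
$g=-\phi''$. Define a commutative product, with multiplication operators
$L_u$, by
\[
g(u\circ v,w)=\tfrac12\phi'''(u,v,w).
\]
By Euler's identity its unit at the point $q$ is $q$. The Levi-Civita
connection is $\partial_u-L_u$, and its curvature is $-[L_u,L_v]$. The
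covariant derivative of $\phi'''$ is
\[
\phi''''(u,v,w,z)+2\big[g(u\circ v,w\circ z)+g(u\circ w,v\circ z)
+g(u\circ z,v\circ w)\big].
\]
It is totally symmetric, so the Killing equation says that it vanishes:
\begin{equation}\label{pde}
\phi''''(u,u,u,u)=-6\,g(u^2,u^2).
\end{equation}

The passage from a parallel third derivative to a Jordan algebra is due
to Hildebrand \cite{Hi}; compare also Naitoh's work on parallel
submanifolds \cite{N}. We include a short derivation. The curvature
annihilates the parallel tensor $\phi'''$, so $g([L_u,L_v]u,u^2)=0$ for
all $u,v$. This means $u^2\circ u^2=u\circ u^3$, where $u^3=u\circ u^2$.
Linearizing in $u$, we get
\[
4L_{u^2}L_u=L_{u^3}+L_uL_{u^2}+2L_u^3.
\]
All the $L_u$ are symmetric with respect to $g$. Subtracting the
transposed identity gives $[L_{u^2},L_u]=0$, which is the Jordan
identity.

By (\ref{expand}),
\[
\phi=\log x+\frac{\xi\cdot\xi}{2x^2}+\frac{W_3(\xi)}{x^3}+O(\xi^4),
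\]
and by (T) the coefficients of $W_3$ are imaginary. The 3-jet of $\phi$
at $e$ is therefore real on $J=\R e\oplus iR$, and $g$ coincides on $J$
with the Hermitian product. So $J$ is a Euclidean Jordan algebra with
unit $e$. It is an orthogonal sum of simple ideals, on each of which
$g(u,v)=\mu_k\tr(u\circ v)$ with $\mu_k>0$ \cite[Ch.~III]{FK}.

The function $\phi_0=\sum\mu_k\log\Delta_k$ has the expansion
\[
\phi_0(e+u)=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\,g(e,u^j).
\]
It has the same 3-jet as $\phi$ and satisfies (\ref{pde}) at $e$. The
connected group of linear automorphisms of the symmetric cone of $J$ is
transitive and changes $\phi_0$ only by constants. Hence $\phi_0$
satisfies (\ref{pde}) identically. But (\ref{pde}) expresses the fourth
derivatives through the second and third ones, so a solution is
determined by its 3-jet. Therefore $\phi=\phi_0$, that is,
\[
nW=\prod_k\Delta_k^{n\mu_k}.
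\]
Restricting the polynomial $W$ to the line through $e$ in the direction
of a primitive idempotent shows that each $n\mu_k$ is a positive integer.
Rescaling each ideal turns $g$ into the trace form and multiplies $W$ by
a constant. Thus $W$ is a Jordan monomial, and (a) implies (c).

\section{Example: a cubic outside the list ($n=3$)}

Let $N=3$, $q=(x,u)$ and $p=(y,v)$, with $u,v\in\C^2$, and take
\[
W=\tfrac13x^3+x\,u\cdot u.
\]
The resulting system is the reduction to symmetric $2\times2$ matrices of
the matrix system $\dot Q=P^2$, $\dot P=Q^2$ studied in \cite{MS}. With
$A=u\cdot u$, $B=v\cdot v$ and $\nu=u\cdot v$ it reads
\[
\dot x=y^2+B,\qquad \dot y=x^2+A,\qquad \dot u=2yv,\qquad \dot v=2xu.
\]
Besides $H$ it conserves $\ell=u_1v_2-u_2v_1$. The vector
$w=(y^2+B/3)v-(x^2+A/3)u$ satisfies
\[
\dot w=\tfrac43\big[(yA+x\nu)v-(xB+y\nu)u\big].
\]
Since $\ell^2=AB-\nu^2$, this gives
$w\cdot\dot w=\frac43\ell^2\frac{d}{dt}(xy-\nu/3)$. Hence
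\[
I=w\cdot w-\tfrac83\,\ell^2\big(xy-\tfrac13\nu\big)
\]
is an integral. It is rotation invariant, so $H,\ell,I$ are in
involution.

On the subspace $u_2=v_2=0$ we have $\ell=0$ and $d\ell\not\equiv0$,
while $H=H_++H_-$ and $I=(H_+-H_-)^2$, where
\[
6H_\pm=(y\pm v_1)^3-(x\pm u_1)^3.
\]
So the three integrals are independent and (b) holds.

Up to coefficients, the cubics of the form (c) in three variables are
$z_1z_2z_3$, $z_1^2z_2$, $z_1^2z_2+z_3^3$ and the sums of cubes. None has
an irreducible quadratic factor, whereas $W$ has one. Thus (c) fails.

\section{Example: a quartic outside the list ($n=4$)}

For $n=4$ the form $\omega_3=-\frac12d(y^2/x^2)$ is exact, so the
argument that gave $\{\Lambda_2,\Lambda_3\}=0$ breaks down. Let $Q,P$ be
$3\times2$ matrices and take
\[
W=\det(Q^tQ).
\]
Put $A=Q^tQ$, $B=P^tP$ and $T=Q^tP$, and denote the adjugate matrix by a
tilde. Then $H=\det B-\det A$, $\dot Q=2P\tilde B$ and
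$\dot P=2Q\tilde A$. It follows that
\begin{gather*}
\dot A=2(T\tilde B+\tilde BT^t),\qquad
\frac{d\tilde B}{dt}=2(\tilde TA+A\tilde T^t),\\
\dot T=2(\det A+\det B)\,\mathbf 1.
\end{gather*}
Let $\varepsilon$ be the standard antisymmetric $2\times2$ matrix, and
put $\alpha=\tr(\varepsilon TA)$ and $\beta=\tr(\varepsilon T\tilde B)$.
The Cayley--Hamilton identity gives
\[
\dot\alpha=2(\tr T)\,\beta,\qquad \dot\beta=2(\tr T)\,\alpha.
\]
So $\alpha^2-\beta^2$ is an integral.

Both this integral and $H$ are invariant under $SO(3)\times SL(2)$. The
moment map of this group consists of $\Omega=QP^t-PQ^t$ and the traceless
part of $T$. We obtain six integrals in involution:
\[
\Omega_{12},\quad \tr\Omega^2,\quad T_{11}-T_{22},\quad
(\tr T)^2-4\det T,\quad H,\quad \alpha^2-\beta^2.
\]
To check independence it suffices to take their leading terms under
$(Q,P)\mapsto(cQ,P/c)$ as $c\to\infty$. The first four are unchanged, and
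the last two become $-\det A$ and $\alpha^2$. The last four leading terms
are independent functions of the seven independent entries of $A$ and
$T$. The function $\tr\Omega^2=2\tr T^2-2\tr AB$ varies at fixed $A$ and
$T$, and $\Omega_{12}$ is the only one of the six that is not rotation
invariant. Thus (b) holds.

For a polynomial of the form (c), each maximum point of $|W|$ on the unit
sphere lies in the space of a single summand. Here the connected group
$SO(3)\times SU(2)$ preserves $W$ and acts irreducibly on $\C^6$. There
could therefore be only one summand, involving all six variables.
Moreover $W$ is irreducible, since its factors would be invariants of
this group, which has none of degree one or two. But the irreducible
Jordan monomials of degree four have 10, 16 or 28 variables. So (c)
fails, and the proof of the Theorem is complete.

We have not determined the full lists of integrable systems (\ref{main})
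in degrees three and four. The two examples show that both are strictly
larger than the list (c).

\end{document}
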